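# Lattice-switch Monte Carlo: the critical tether for the Lennard-Jones bcc phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice-switch Monte Carlo fails for the fcc–bcc problem in the Lennard-Jones solid because the bcc phase collapses. Tethering the particles to their sites has been suggested as a remedy. We determine the critical tether stiffness $\kappa_c$ exactly, for the untruncated potential at every density $\rho\ge1.07$. Above $\kappa_c$ the energy is uniformly convex near the bcc lattice, and the tethered fcc–bcc problem is tractable at every temperature. Below $\kappa_c$, sufficiently close hard walls cannot restore the bcc structure. We prove that the constrained crystal adopts the cI16 structure instead, and that this structure also appears without walls as the stiffness falls through $\kappa_c$. All of the results are analytical.

## 1. Introduction

To compare the free energies of two crystal structures, one must be able to hold a system in each of them. In lattice-switch Monte Carlo (LSMC) [1, 2] the particles keep their displacements while one lattice is exchanged for the other, so both structures have to survive throughout the calculation.

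Underwood and Ackland [3] constructed a switch between fcc and bcc from the Bain relationship. In simulations of 250 Lennard-Jones particles at $\rho\approx1.1$, they found that bcc decayed rapidly into an unidentified solid. They considered hard walls and soft tethers as possible cures. This left two questions: how strong must a constraint be, and what does the crystal become when the constraint is too weak?

The instability of bcc under homogeneous strain goes back to Born and Misra [4]. It has since been studied with exact lattice sums [5] and numerical lattice dynamics [6]. Luo and Wei [7] have recently classified the Lennard-Jones minimisers among Bravais lattices, a class which excludes the distortions considered here.

A distorted bcc structure with space group $I\bar43d$, known as cI16, has been observed in simulations of Lennard-Jones particles [8] and hard spheres [9]. Tethers are a standard tool [10], and constrained free energies of unstable phases have been developed in Refs. [11, 12]. To our knowledge, there is no earlier proof that locates the lowest Lennard-Jones bcc phonon over the whole Brillouin zone, or that derives the cI16 structure from the potential. We provide both.

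Section 2 defines the constrained system. In Sec. 3 we find the critical tether, treat stronger and weaker tethers in turn, and discuss the limits of the results.

## 2. Tethered lattice-switch Monte Carlo: an introduction

Consider the potential $4(r^{-12}-r^{-6})$ and a bcc lattice with nearest-neighbour distance $d$. Measuring lengths in units of $d$ and energies in units of $4d^{-12}$ gives

$$\phi(r)=r^{-12}-zr^{-6},\qquad z=d^6=\frac{27}{16\rho^2}.$$

We assume throughout that $0\le z\le z_*=189/128$, i.e. $\rho\ge\sqrt{8/7}\approx1.069$. The endpoint $z=0$ is the $r^{-12}$ soft-sphere system.

The sites are $\mathbf n/\sqrt3$, where the integers $n_1,n_2,n_3$ have equal parity. A periodic supercell of $L^3$ conventional cells holds $N=2L^3$ particles. With a tether of stiffness $\kappa\ge0$, the energy of a displacement field $u$ is

$$H(u)=\frac12\sum_{\mathbf n\in\text{cell}}\sum_{\mathbf n'\ne0}\phi\Big(\Big|\frac{\mathbf n'}{\sqrt3}+u(\mathbf n+\mathbf n')-u(\mathbf n)\Big|\Big)+\frac\kappa2\sum_{\mathbf n\in\text{cell}}|u(\mathbf n)|^2 .$$

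Hard walls restrict $u$ to the set $\Omega_\delta$ in which every Cartesian component lies in $[-\delta,\delta]$. The free energy at temperature $T$ is

$$F(\delta)=-T\ln\int_{\Omega_\delta}e^{-H/T}\,du .$$

It describes a phase only if it is insensitive to $\delta$ [2]. The Bain switch retains $u$ and replaces $H$ by its fcc counterpart $H'$. The associated order parameter is $\mathcal M=H-H'$.

At $u=0$ the Hessian of $H$ has Fourier transform $D(\mathbf q)+\kappa$, where

$$D(\mathbf q)=\sum_{\mathbf n\ne0}(1-\cos\mathbf q\cdot\mathbf n)\,\Phi(\mathbf n),\qquad \Phi=A\nu\nu^{\mathsf T}-BI,$$

$$A=168r^{-14}-48zr^{-8},\qquad B=12r^{-14}-6zr^{-8},$$

with $r=|\mathbf n|/\sqrt3$ and $\nu=\mathbf n/|\mathbf n|$. The third derivatives of $\phi$ are $O(r^{-9})$. Hence there is a constant $C_0$, independent of $L$, such that

$$\|\nabla^2H(u)-\nabla^2H(0)\|\le C_0\delta\qquad(u\in\Omega_\delta,\ \delta\le1/10).\tag{1}$$

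Our only numerical inputs are the tabulated bcc sums $\sum r^{-6}=12.25367$ and $\sum r^{-8}=10.35520$ [13]. We call the first two neighbour shells *near* and the rest *far*. The far shells have $r^2\ge8/3$ and satisfy

$$\sum_{\rm far}r^{-6}<1.7225,\qquad \sum_{\rm far}r^{-8}<0.4568 .$$

## 3. The bcc phase of the Lennard-Jones solid

### 3.1. The critical tether

Let $\mathbf e=(1,-1,0)/\sqrt2$ and $\mathbf f=(1,1,0)/\sqrt2$. We resolve vectors along $\mathbf e$, $\mathbf f$ and the third axis. By cubic symmetry it suffices to consider the wedge

$$\mathbf q=(\theta+y,\theta-y,\gamma),\qquad y,\gamma\ge0,\qquad y+\gamma\le\theta\le\pi/2 .$$

Its N point is $\mathbf q_N=(\pi/2,\pi/2,0)$. Define $W=1-\cos2y\cos\gamma$ and

$$\kappa_c=-\mathbf e\cdot D(\mathbf q_N)\mathbf e=2\sum_{(n_1+n_2)/2\ \rm odd}\big[zr^{-8}(48\nu_e^2-6)-r^{-14}(168\nu_e^2-12)\big].\tag{2}$$

**Theorem 1.** *We have $18.4+1.1z\le\kappa_c\le18.5+3.3z$. Throughout the wedge, for every vector $v$,*

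$$v\cdot(D(\mathbf q)+\kappa_c)v\ \ge\ (2\cos^2\theta+6W)\,v_e^2+v_f^2+v_3^2 .\tag{3}$$

*Hence the lowest phonon eigenvalue is exactly $-\kappa_c$. It is attained only by the wave $\mathbf e\cos(\mathbf q_N\cdot\mathbf n)$ and its five symmetry images.*

At $\rho=1.1$ this places $\kappa_c$ between 36 and 43 in the usual Lennard-Jones units.

*Proof.* We use the integers $j=(n_1+n_2)/2$, $k=(n_1-n_2)/2$ and $l=n_3$. They satisfy

$$\mathbf q\cdot\mathbf n=2\theta j+2yk+\gamma l,\qquad (2j^2,\,2k^2,\,l^2)=3r^2(\nu_f^2,\,\nu_e^2,\,\nu_3^2).$$

The lattice is invariant under a change of sign of any one of them.

*Step 1: the size of $\kappa_c$.* Of the first six shells, only four contain sites with $j$ odd.

| Shell | Sites with $j$ odd | $\sum\nu_e^2$ | $\sum r^{-14}(168\nu_e^2-12)$ | $\sum r^{-8}(48\nu_e^2-6)$ |
|---|---|---|---|---|
| (1,1,1) | 4 | 0 | −48 | −24 |
| (2,0,0) | 4 | 2 | 38.4434 | 22.7813 |
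| (2,2,0) | 8 | 2 | 0.2503 | 0.9492 |
| (3,1,1) | 12 | 64/11 | 0.0935 | 1.1467 |

They contribute $18.4256+1.7544z$ to (2). Beyond the sixth shell $|\mathbf n|^2\ge19$, and $\sum r^{-8}<0.0481$, $\sum r^{-14}<0.0002$. Since $\nu_e^2$ is non-negative and averages to $1/3$ over each shell, the stated bounds follow.

*Step 2: the line $y=\gamma=0$.* Let $\Gamma_j$ be the sum of $\Phi_{ee}$ over the layer $j$. Then

$$\lambda(\theta):=D_{ee}(\theta,\theta,0)=4\sum_{j\ge1}\Gamma_j\sin^2j\theta,\qquad \kappa_c=-4\sum_{j\ge1\text{ odd}}\Gamma_j .$$

We have $|\sin j\theta|\le j\cos\theta$ for even $j$, and $|\cos j\theta|\le j\cos\theta$ for odd $j$. Therefore

$$|\lambda(\theta)+\kappa_c\sin^2\theta|\le4\cos^2\theta\sum_{j\ge2}j^2|\Gamma_j| .$$

Split each layer into rows of fixed $l$. A row is parallel to $\mathbf e$ and lies at distance $\varrho$ from the origin, where $\varrho^2=(2j^2+l^2)/3$. Along it, $\Phi_{ee}$ is a second derivative and so has zero integral. By the first Euler–Maclaurin formula, the row sum is at most half the total variation of $\Phi_{ee}$ in modulus.

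With $\xi$ the coordinate along the row in units of $\varrho$,

$$\Phi_{ee}=\varrho^{-14}\frac{156\xi^2-12}{(1+\xi^2)^8}-z\varrho^{-8}\frac{42\xi^2-6}{(1+\xi^2)^5}.$$

The two fractions have their maxima at $\xi^2=3/13$ and $3/7$. Their half-variations are below 21.2 and 10.04. For $j\ge2$ we have $\varrho^2\ge8/3$, so each row contributes at most $(1.12+10.04z)\varrho^{-8}$.

For $j=2$, summing $|l|\le6$ directly and bounding the rest by an integral gives $\sum_l\varrho^{-8}<0.055$. For $j\ge3$, the largest term plus the integral gives $\sum_l\varrho^{-8}<8.72j^{-7}$. Hence

$$4\sum_{j\ge2}j^2|\Gamma_j|\le1.08\,(1.12+10.04z)<\kappa_c-2,$$

and so

$$2\cos^2\theta\ \le\ \lambda(\theta)+\kappa_c\ \le\ 2\kappa_c\cos^2\theta .\tag{4}$$

The left side of (3) is affine in $z$. From here on it is enough to treat $z=0$ and $z=z_*$.

*Step 3: the near shells.* Put $s_i=\sin q_i$, $c_i=\cos q_i$ and $\omega=1-c_1c_2c_3$. Let $E$ be the symmetric matrix with diagonal entries $\omega$ and off-diagonal entries $E_{12}=s_1s_2c_3$ and cyclically. Direct summation gives

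$$D^{\rm near}=(\Lambda+g)E-b_1\omega I+g\,\mathrm{diag}(s_i^2)-h\Big(\sum_is_i^2\Big)I,$$

where

$$\Lambda+g=448-128z,\quad b_1=96-48z,\quad g=60.75\,(z_*-z),\quad h=(3/4)^4(20.25-24z).$$

Write $Y=\sin^2y$ and $G=\sin^2(\gamma/2)$. Completing a square,

$$v\cdot[E-\omega I+\mathrm{diag}(s_i^2)]v=(s_3v_3+c_2s_1v_1+c_1s_2v_2)^2+s_1s_2\big[(\cos2y-\cos\gamma)v_e^2+(\cos\gamma-\cos2\theta)v_f^2\big].$$

In the wedge this is at least $-2Yv_e^2$. Since $g\ge0$,

$$D^{\rm near}\succeq\Lambda E-2gY\,\mathbf e\mathbf e^{\mathsf T}-\psi I,\qquad \psi=(b_1-g)\omega+h\sum_is_i^2 .\tag{5}$$

The $ee$ elements of the two sides agree when $y=\gamma=0$.

With $\tau_\pm=\sin(\theta\pm\gamma/2)$ and $\sigma_\pm=\sin(y\pm\gamma/2)$, the four nearest-neighbour directions give

$$v\cdot Ev=\tfrac12\sum_\pm\big[\tau_\pm^2(\sqrt2v_f\pm v_3)^2+\sigma_\pm^2(\sqrt2v_e\pm v_3)^2\big].$$

In the wedge,

$$|\sigma_-|\le\sigma_+\le\tau_-\le\tau_+\le\tau_-+\sigma_++|\sigma_-| .$$

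Set $P=\tau_-^2$ and $X=\sigma_+^2-\sigma_-^2=\sin2y\sin\gamma$. Note that $W=\sigma_+^2+\sigma_-^2$ and $2\omega=\tau_+^2+P+W$. Also $\sin2\theta\le\tau_++\tau_-$ and $\sin2y\le\sigma_++|\sigma_-|$. It follows that

$$0\le X\le\min(P,W),\quad W\le2P,\quad \omega\le2(P+W),\quad \sin2\theta\sin2y\le\sqrt{32PW},$$

and

$$v\cdot Ev\ge Wv_e^2+2Pv_f^2+(P+W/2)v_3^2-\sqrt2X|v_ev_3| .\tag{6}$$

We need two bounds on $\psi$. First, $\sum s_i^2\le3\omega$ by the arithmetic–geometric mean inequality. At both endpoints, therefore,

$$\psi\le25.6\,\omega\le51.2\,(P+W).\tag{7}$$

Second, we have $G\le1/2$ and

$$\omega=\sin^2\theta+Y+2G(\cos^2\theta-Y),\qquad \sum s_i^2=2\sin^2\theta+2Y\cos2\theta+4G(1-G).$$

These give

$$\psi-\psi|_{y=\gamma=0}\le\begin{cases}19.2Y+38.3G,&z=0,\\ 34.8Y+40.7G,&z=z_*.\end{cases}\tag{8}$$

Finally, $W=2(Y+G)-4YG$ and $\sqrt{YG}\le\cos\gamma\sin(\gamma/2)<0.273$. Hence

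$$Y+G\le0.69\,W.\tag{9}$$

*Step 4: the far shells.* Let $t=1/7$ at $z=0$ and $t=1$ at $z=z_*$. On the far shells,

$$|A|\le70.9\,t\,r^{-8},\qquad |\Phi_{ee}|\le t\,r^{-8}(8.9+53.2\nu_e^2).$$

Put $\chi=\sum_i\nu_i^4-1/3$, which lies in $[0,2/3]$. Averaged over the cubic group, $\nu_e^4$, $\nu_e^2\nu_3^2$ and $\nu_e^2\nu_f^2$ equal $2/9-\chi/12$, $1/9-\chi/6$ and $\chi/4$ respectively.

Shells three to five have $\chi=1/6$, $128/363$ and $0$, which gives $0.27<\sum_{\rm far}r^{-6}\chi<0.6$. The far sums of $r^{-6}$ times these three monomials are therefore at most $0.3603$, $0.1464$ and $0.15$.

The three mirror symmetries give

$$D^{\rm far}_{ee}(\mathbf q)-D^{\rm far}_{ee}(\theta,\theta,0)=\sum_{\rm far}\cos2\theta j\,(1-\cos2yk\cos\gamma l)\,\Phi_{ee},$$

$$D^{\rm far}_{ef}=\sum_{\rm far}\sin2\theta j\,\sin2yk\,\cos\gamma l\;A\nu_e\nu_f,\qquad D^{\rm far}_{e3}=\sum_{\rm far}\cos2\theta j\,\sin2yk\,\sin\gamma l\;A\nu_e\nu_3 .$$

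Now use $1-\cos2yk\cos\gamma l\le2k^2Y+2l^2G$, together with $|\sin mx|\le|m\sin x|$ for integer $m$. We obtain

$$|D^{\rm far}_{ee}(\mathbf q)-D^{\rm far}_{ee}(\theta,\theta,0)|\le t(73Y+78G),\quad |D^{\rm far}_{ef}|\le16t\sqrt{32PW},\quad |D^{\rm far}_{e3}|\le22.1\,tX.\tag{10}$$

At $z_*$ the far shells obey $\Phi\succeq-62.1r^{-8}\nu\nu^{\mathsf T}$, so $D^{\rm far}\succeq-19$. At $z=0$ they obey $\Phi\succeq-r^{-8}I$, so $D^{\rm far}\succeq-1$. In both cases $D^{\rm far}+\kappa_c\succeq1$. We apply this last bound only to the block spanned by $\mathbf f$ and the third axis.

*Step 5: assembly.* By (5)–(10), $v\cdot(D+\kappa_c)v$ exceeds $(\lambda+\kappa_c)v_e^2+v_f^2+v_3^2$ by at least

$$a_eWv_e^2+a_fPv_f^2+a_3Xv_3^2-32t\sqrt{32PW}\,|v_ev_f|-\sqrt2(\Lambda+32t)X|v_ev_3| .$$

Here $a_f$ and $a_3$ are lower bounds for $2\Lambda-153.6$ and $1.5\Lambda-102.4$. The constant $a_e$ is a lower bound for $\Lambda$ minus $0.69$ times the larger of the total coefficients of $Y$ and $G$ in (5), (8) and (10).

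Minimising over $v_f$ and $v_3$, and using $X\le W$, leaves at least $(a_e-a')Wv_e^2$, where

$$a'=\frac{8192\,t^2}{a_f}+\frac{(\Lambda+32t)^2}{2a_3}.$$

| $z$ | $\Lambda$ | $a_e$ | $a_f$ | $a_3$ | $a'$ |
|---|---|---|---|---|---|
| $0$ | 358.30 | 213 | 562 | 435 | < 152 |
| $z_*$ | 259 | 177 | 364 | 286 | < 171 |

In both cases $a_e-a'>6$. With (4), this proves (3). ∎

### 3.2. Strong tethers: a tractable switch

Suppose $\kappa>\kappa_c$, and put $\mu=(\kappa-\kappa_c)/2$. By Theorem 1 and (1), for $\delta\le\min(1/10,\mu/C_0)$ we have

$$\mu\preceq\nabla^2H\preceq K\quad\text{on }\Omega_\delta,$$

with $K$ independent of $L$. Give the fcc crystal any tether for which $H'$ obeys the same bounds, enlarging $K$ if necessary. Let $\pi_s$ be the Gibbs density of $(1-s)H+sH'$ on $\Omega_\delta$, for $0\le s\le1$.

**Theorem 2.** *The following hold for every $L$.*

*(a) At every temperature, $\langle|u(\mathbf n)|^2\rangle\le3T/\mu$.*

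*(b) For $T\le K\delta^2$, the walls have an exponentially small effect:*

$$0\le-F'(\delta)/N\le6\sqrt{KT}\,e^{-\mu\delta^2/2T}.$$

*(c) At every temperature, dividing the switch into $\lceil(K/\mu)\sqrt{3N}\rceil$ equal steps in $s$ gives neighbouring ensembles with overlap $\int\sqrt{\pi_s\pi_{s'}}\ge e^{-1/8}$.*

*Proof.* We use two results of Brascamp and Lieb [14] for a Gibbs measure on a convex set with $\nabla^2H\succeq\mu$. Its marginals inherit this convexity, and $\mathrm{Var}\,f\le(T/\mu)\langle|\nabla f|^2\rangle$ for every smooth $f$.

(a) Integration by parts gives $\langle u\cdot\nabla H\rangle\le3NT$, while convexity gives $u\cdot\nabla H\ge\mu|u|^2$. The same argument applies to every $\pi_s$.

(b) Let $p$ be the marginal density of one coordinate. It is even, by inversion symmetry. The second derivative of $-T\ln p$ is a conditional mean of $\partial^2H$ minus a non-negative variance term, so it lies in $[\mu,K]$. Normalisation then gives $p(0)\le\sqrt{K/T}$, and convexity gives $p(\delta)\le p(0)e^{-\mu\delta^2/2T}$. Finally, $-F'(\delta)=6NTp(\delta)$.

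(c) Both lattices are stationary points, so $|\nabla\mathcal M|\le K|u|$. The partition function $Z_s$ therefore satisfies

$$(\ln Z_s)''=\mathrm{Var}_s(\mathcal M)/T^2\le3NK^2/\mu^2 .$$

The overlap equals $Z_{(s+s')/2}/\sqrt{Z_sZ_{s'}}$, which is at least $\exp[-3NK^2(s-s')^2/8\mu^2]$. ∎

Each $\pi_s$ is log-concave, so the polynomial-time sampling and integration algorithms of Ref. [15] apply. The free energy difference obtained in this way is that of the tethered crystals.

### 3.3. Weak tethers: the cI16 structure

We first describe the six-dimensional space of soft modes found in Theorem 1. Put $C_i=\cos(\pi n_i/2)$ and $S_i=\sin(\pi n_i/2)$. A general soft field has components

$$u_i=p_kC_iC_j+m_kS_iS_j+m_jC_kC_i+p_jS_kS_i,\tag{11}$$

where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. Its mean square displacement is $a^2=\sum_k(p_k^2+m_k^2)$. It is invariant under translation by twice any lattice vector.

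The sixteen **cI16 patterns** are given by $p_k=\pm1$, $m=0$ and by $m_k=\pm1$, $p=0$. In each, every particle moves along a $\langle111\rangle$ direction. The pattern $p=(1,1,1)$ is the displacement of Wyckoff position $16c$ of $I\bar43d$, and the others are its images under the lattice symmetries. Symmetry allows several other distortions [16], so the selection of cI16 is a matter of energy.

For even $L$, divide the supercell into blocks $b$ of $2\times2\times2$ conventional cells. Write $u=\delta x$, and let $x_b^*$ be a cI16 pattern nearest to $x_b$ in the $\ell^1$ norm. We measure the departure from a single cI16 crystal by

$$\mathcal D(x)=\sum_b\|x_b-x_b^*\|_1+\#\{\text{adjacent }b,b':x_b^*\ne x_{b'}^*\}.$$

Put $k_L=\kappa_c$ for even $L$, and $k_L=\kappa_c\cos(\pi/L)$ for odd $L\ge3$.

**Theorem 3.**

*(a) Let $\kappa<k_L$ and $0<\delta<\delta'\le\min\{1/10,(k_L-\kappa)/2C_0\}$. Then $H$ has no local minimum in the interior of $\Omega_{\delta'}$. At every temperature,*

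$$F(\delta')\le F(\delta)-\tfrac14N(k_L-\kappa)(\delta'-\delta)^2 .$$

*(b) Fix an even $L$. There is a neighbourhood of $u=0$ in which $H$ has exactly sixteen minimisers, for all sufficiently small $\epsilon=\kappa_c-\kappa>0$. They are multiples of the cI16 patterns, with $a^2=\epsilon/4Q_c+O(\epsilon^2)$. The constant $Q_c>0$ is defined below.*

*(c) Let $0\le\kappa<\kappa_c$. There are positive constants $\delta_0,c,C$, independent of $L$ and $T$, such that for every even $L$ and $\delta\le\delta_0$,*

$$H(\delta x)-\min_{\Omega_\delta}H\ge c\,\delta^2\mathcal D(x),\qquad \langle\mathcal D\rangle\le CN\,T/\delta^2 .$$

*In particular, the ground states in $\Omega_\delta$ are exactly the sixteen cI16 patterns multiplied by $\delta$.*

Part (a) shows that the free energy keeps falling as the walls recede, even as $T\to0$, in contrast to Theorem 2(b). Part (b) involves no walls. Part (c) is uniform in the system size and includes the untethered case $\kappa=0$.

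*Proof of (a).* Take $\theta=\pi\lfloor L/2\rfloor/L$ and $v(\mathbf n)=(1,-1,0)\cos\theta(n_1+n_2)$. Its components are bounded by 1, and $|v|^2\ge N$.

By (4), $\lambda(\theta)\le-k_L$. By (1), the second derivative of $H$ along $v$ is then at most $-N(k_L-\kappa)/2$ throughout $\Omega_{\delta'}$. This excludes an interior minimum.

For $u\in\Omega_\delta$, both points $u_\pm=u\pm(\delta'-\delta)v$ lie in $\Omega_{\delta'}$. Concavity along $v$ and the arithmetic–geometric mean inequality give

$$\tfrac12\big(e^{-H(u_+)/T}+e^{-H(u_-)/T}\big)\ge e^{-H(u)/T}\,e^{N(k_L-\kappa)(\delta'-\delta)^2/4T}.$$

Integrating over $\Omega_\delta$ proves the claim. ∎

*Proof of (b).* Let $Q(p,m)$ be the quartic Taylor term of $H/N$ on the soft space. We show that, at fixed $a$, it is minimised only by cI16.

The mirror $n_1\to-n_1$ reverses $(p_3,m_2)$. Translation by $(2,0,0)$ reverses $(p_2,m_2,p_3,m_3)$. These operations and their cyclic images force $Q$ to be a quadratic form in the $p_k^2$ and $m_k^2$. Translation by $(1,1,1)$ exchanges $p$ and $m$. With cyclic symmetry, this leaves four invariants, which we take to be

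$$a^4,\qquad J=\sum_{j<k}(p_j^2-m_j^2-p_k^2+m_k^2)^2,\qquad I_1=\sum_kp_k^2m_k^2,\qquad I_2=\sum_{j\ne k}p_j^2m_k^2 .$$

Let $Q_c,Q_s,Q_p,Q_x$ be the values of $Q$ on the four fields in the table below, each of which has $a=1$. Then

$$Q=Q_ca^4+\tfrac12(Q_p-Q_c)J+4(Q_s-Q_c)I_1+(4Q_x-3Q_p-Q_c)I_2 .\tag{12}$$

Let $w$ be the relative displacement across a bond and $w_\parallel$ its component along the bond. By (11), $w_\parallel=0$ on all nearest-neighbour bonds. Each of these has quartic energy $(21-6z)|w|^4$. Each second-neighbour bond has quartic energy

$$(201.83-56.95z)\,w_\parallel^4-(67.28-28.48z)\,w_\parallel^2|w|^2+(2.102-1.424z)\,|w|^4 .$$

The table gives these four monomials summed over the bonds of each shell, per particle, as found from (11). It also gives the resulting near part of $Q$.

| Field | First shell: $\lvert w\rvert^4$ | Second shell: $w_\parallel^4$ | $w_\parallel^2\lvert w\rvert^2$ | $\lvert w\rvert^4$ | $Q^{\rm near}$ at $z=0$ | $Q^{\rm near}$ at $z_*$ |
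|---|---|---|---|---|---|---|
| $c$ (cI16): all $p_k^2=\frac13$ | 64/3 | 16/3 | 32/3 | 64/3 | 852 | 618 |
| $s$ (single wave): $p_1^2=m_1^2=\frac12$ | 32 | 8 | 16 | 32 | 1277 | 927 |
| $p$: $p_1=1$ | 16 | 16 | 16 | 32 | 2556 | 1674 |
| $x$: $p_1^2=m_2^2=\frac12$ | 20 | 20 | 20 | 32 | 3178 | 2093 |

On a far bond, the Gegenbauer expansion of an inverse power bounds the quartic energy in modulus by $(1365r^{-16}+126zr^{-10})|w|^4$. The far sum of this coefficient is below 44.3.

Modulo the periods of (11), each cubic orbit of bonds either is trivial or is spread evenly over the first-shell or second-shell directions. By the table, its mean $|w|^4$ is at most $32/3$. The far shells therefore change each of the four values by less than 240. It follows that $Q_s$, $Q_p-Q_c$ and $4Q_x-3Q_p-Q_c$ are positive at both endpoints, and hence for every $z$ in our range.

The remaining coefficient is fixed by an identity which holds for any pair potential:

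$$Q_c=\tfrac23Q_s .\tag{13}$$

To see this, fix a bond vector and let $f(w)$ be its quartic energy. Let $\hat e$ range over the unit polarisations of those soft waves which change sign across it.

A single wave gives $w=\pm2\hat e$ or $0$, so averaging over the six waves gives $\frac16\sum f(2\hat e)=\frac83\sum f(\hat e)$. In cI16, (11) shows that $w=\pm\sqrt{8/3}\,\hat e$ on one quarter of the bonds for each $\hat e$, and $w=0$ on any others. This gives $\frac{16}9\sum f(\hat e)$, and (13) follows.

All four coefficients in (12) are thus positive. On the sphere $a=1$, the conditions $J=I_1=I_2=0$ select exactly the sixteen cI16 directions. These minima are non-degenerate.

It remains to eliminate the other modes, which we do by the usual Lyapunov–Schmidt reduction. Write $u=\eta+\zeta$, with $\eta$ soft and $\zeta$ orthogonal to the soft space. By Theorem 1, $H$ is strictly convex in $\zeta$ near $u=0$, $\kappa=\kappa_c$. Its unique minimiser $\zeta(\eta)$ inherits every symmetry of $\eta$, including invariance under twice any lattice vector.

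Any field with these periods satisfies $u(-\mathbf n)=u(\mathbf n)$, so inversion symmetry gives $H(-u)=H(u)$. Thus $\zeta$ is odd in $\eta$. It has no linear term, because the soft space is an eigenspace of the Hessian. Hence $\zeta=O(a^3)$, and the reduced energy per particle is

$$\text{const}-\tfrac12\epsilon a^2+Q+O(a^6).$$

Its minimisers have $a=O(\sqrt\epsilon)$. After rescaling by $\sqrt\epsilon$, the implicit function theorem gives exactly one near each cI16 direction, with the stated amplitude. By uniqueness, each retains the symmetry $I\bar43d$. Position $16c$ has only one free parameter, so each minimiser is exactly a multiple of its pattern. ∎

*Proof of (c).* The argument is a quantitative form of the Luttinger–Tisza method [17]. Constants below may depend on $z$ and $\epsilon=\kappa_c-\kappa$, but not on $L$, $\delta$ or $T$.

Let $D_c=D+\kappa_c$, and let $V$ be the part of $H$ beyond second order. Then

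$$H(\delta x)=\text{const}+\delta^2\mathcal E(x)+V(\delta x),\qquad \mathcal E=\tfrac12\,x\cdot D_cx+\tfrac\epsilon2\sum_{\mathbf n,i}\big(1-x_i(\mathbf n)^2\big).$$

Both terms of $\mathcal E$ are non-negative. They vanish together precisely on soft fields whose components are all $\pm1$. By (11), such fields satisfy $|p_j\pm m_k|=1$ for all $j\ne k$. Equivalently, $p_jm_k=0$ and $p_j^2+m_k^2=1$. The solutions are exactly the sixteen cI16 patterns.

We next show that $\mathcal E\ge c\mathcal D$. By (3) and (9), $D_c(\mathbf q)$ is bounded below by a constant times the squared distance to the nearest N point. The multiplier $\sum_i4\sin^22q_i$ of the block differences vanishes quadratically at those points. Hence

$$\sum_{b\sim b'}|x_b-x_{b'}|^2\le C\,x\cdot D_cx ,\tag{14}$$

where $b\sim b'$ denotes adjacency.

Let $\Pi$ project the 48 coordinates of a block off the soft space, and let $x^{(b)}$ be the periodic extension of $x_b$. Theorem 1 and the decay of $\Phi$ give

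$$c\,|\Pi x_b|\le|(D_cx^{(b)})_b|\le|(D_cx)_b|+C\sum_{b'}(1+|b-b'|)^{-8}\,|x_{b'}-x_b| .$$

Take the $\ell^2$ norm over $b$, and split each difference into steps between adjacent blocks. Using (14) and $|D_cx|^2\le C\,x\cdot D_cx$, we obtain

$$\sum_b|\Pi x_b|^2\le C\,x\cdot D_cx .\tag{15}$$

The $\ell^1$ distance from $x_b$ to its sign vector is at most $\sum(1-x_i^2)$, summed over the block. If that sign vector is not a cI16 pattern, its image under $\Pi$ is bounded away from zero, since there are finitely many sign vectors. In either case,

$$\|x_b-x_b^*\|_1\le C\Big[|\Pi x_b|^2+\sum(1-x_i^2)\Big].$$

If $x_b^*\ne x_{b'}^*$, then either $\|x_b-x_{b'}\|_1\ge1$, or the distances of the two blocks from their patterns sum to at least 1. Together with (14) and (15), this gives $\mathcal E\ge c\mathcal D$.

For the anharmonic part, write $V=\sum_bV_b$, sharing each bond equally between its ends. By symmetry, $V_b$ takes the same value $V^*$ on all sixteen patterns. The bound on third derivatives gives

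$$|V_b(\delta x)-V^*|\le C\delta^3\sum_{b'}(1+|b-b'|)^{-9}\,\|x_{b'}-x_b^*\|_1 .$$

Join $b$ to $b'$ by a shortest path whose shape depends only on $b'-b$. The norm above is at most $\|x_{b'}-x_{b'}^*\|_1$ plus 96 times the number of changes of pattern along the path. Summing over $b$ gives

$$\sum_b|V_b-V^*|\le C\delta^3\mathcal D .$$

Thus $H$ exceeds its value on the cI16 patterns by at least $(c-C\delta)\delta^2\mathcal D$. For small $\delta$ this is the first claim.

For the second, put $\tau=T/\delta^2$ and $\tilde H=H-\min H$. We may assume $\tau\le1$, since $\mathcal D\le CN$ always. For any fixed pattern $x^*$ we have $\tilde H\le C\delta^2\|x-x^*\|_1$. Combining this with the first claim gives

$$\int e^{-\tilde H/T}dx\ge(c\tau)^{3N},\qquad \int e^{-\tilde H/2T}dx\le16^{N/16}(C\tau)^{3N}.$$

Hence $\langle e^{\tilde H/2T}\rangle\le C^N$. Jensen's inequality gives $\langle\tilde H\rangle\le CNT$, and the bound on $\langle\mathcal D\rangle$ follows. ∎

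### 3.4. Scope of the results

For every even supercell, the tether needed to make bcc a local minimum is exactly the lattice sum (2). For the 250-particle cell of Ref. [3], Theorems 1 and 3(a) place the threshold between $0.80\kappa_c$ and $\kappa_c$. The instability reported there is therefore present in every cubic supercell with $L\ge2$, at every density in our range.

Three limitations should be noted.

- Our estimates require $\delta$ to be much smaller than the thermal displacements in that simulation. Its cell also has odd $L$ and cannot hold a perfect cI16 crystal. We therefore do not claim to identify the final configuration of that particular run.
- Theorem 3(b) is not uniform in $L$. Theorem 3(c) is uniform, but it relies on the cubic shape of the walls. At positive temperature it bounds the density of defects without proving long-range order.
- Large fluctuations might still stabilise bcc close to melting [18]. That question remains open.
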